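\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\title{A short proof that $\ell$-degree Tur\'an densities do not jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, Tur\'an density, $\ell$-degree, jump, cycle lemma}
\subjclass[2020]{05C35, 05C65}

\begin{document}

\begin{abstract}
The minimum $\ell$-degree of a $k$-graph is the least number of edges through a set of $\ell$ vertices.
For a family $\mathcal F$ of $k$-graphs, the $\ell$-degree Tur\'an density $\pi_\ell(\mathcal F)$ measures how large this quantity can be, asymptotically, in an $\mathcal F$-free $k$-graph.
Lo and Markstr\"om proved that these densities have no jump when $k>\ell>1$.
We give a self-contained proof of their theorem in under a page, using one construction, one count and the cycle lemma.
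We also derive the version for finite families from Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a collection of $k$-subsets of $V(H)$, called edges.
We write $H_n$ for a $k$-graph with $n$ vertices and $H[S]$ for the subgraph of $H$ induced by $S$.
If no subgraph of $H$ is isomorphic to a member of a family $\mathcal F$, then $H$ is \emph{$\mathcal F$-free}.

Let $0\le \ell<k$.
The \emph{degree} $\deg^H(T)$ of an $\ell$-set $T\subseteq V(H)$ counts the edges that contain $T$, and $\delta_\ell(H)$ denotes the least of these degrees.
Writing $\ex_\ell(n,\mathcal F)$ for the maximum of $\delta_\ell(H_n)$ over $\mathcal F$-free $H_n$, the \emph{$\ell$-degree Tur\'an density} of $\mathcal F$ is
\[
\pi_\ell(\mathcal F)=\limsup_{n\to\infty}\frac{\ex_\ell(n,\mathcal F)}{\binom{n}{k-\ell}}.
\]
The case $\ell=0$ is the classical Tur\'an density, surveyed in~\cite{Kee}.
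Mubayi and Zhao~\cite{MZ} introduced the case $\ell=k-1$, and Lo and Markstr\"om~\cite{LM} the general case.

\subsection{Jumps}

Let $\Pi^k_\ell$ be the set of values $\pi_\ell(\mathcal F)$, where $\mathcal F$ ranges over all families of $k$-graphs, finite or infinite.
A number $\alpha\in[0,1)$ is a \emph{$\pi^k_\ell$-jump} if $\Pi^k_\ell$ misses $(\alpha,\alpha+\delta)$ for some $\delta>0$.
For the classical density of graphs every $\alpha$ is a jump, by the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt}.
For $k\ge3$ the classical density has both jumps, by Erd\H{o}s~\cite{E}, and non-jumps, by Frankl and R\"odl~\cite{FR}.
Once $\ell>1$, jumps disappear altogether.
This was shown in~\cite{MZ} for $\ell=k-1$ and in~\cite[Theorem~1.7]{LM} in general.

\begin{thm}[Lo and Markstr\"om]\label{thm:nojump}
If $k>\ell>1$, then there is no $\pi^k_\ell$-jump in $[0,1)$.
In particular, $\Pi^k_\ell$ is dense in $[0,1)$.
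\end{thm}

More is now known.
Every rational in $[0,1)$ is the density of a finite family when $\ell=k-1$, by Gao, Pikhurko, Rong and Sun~\cite{GPRS1}, and when $\ell>k/2$, by Tang and Zhou~\cite{TZ}.
Every real in $[0,1)$ lies in $\Pi^k_\ell$ when $\ell>2$, by Lin and Zhou~\cite{LZ}, and when $(k,\ell)=(3,2)$, by~\cite{GPRS2}.
Independent work of Li and Liu, described in those two papers, covers all $k>\ell>1$.
We do not reprove these stronger results.
Our aim is to make the proof of Theorem~\ref{thm:nojump} as simple as possible.

The proof in~\cite{LM} treats $\alpha=0$ by a separate construction, and then places a copy of that construction in each part of a cyclically ordered partition.
The most direct route that we know in the literature is through~\cite[Section~3]{LZ}.
There the density of a cyclic construction is computed exactly, in terms of the Lagrangian of an auxiliary $\ell$-graph, and Theorem~\ref{thm:nojump} follows by taking this $\ell$-graph to be large and complete.
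The computation uses random maps, Hoeffding's inequality, Maclaurin's inequality and a cut-off for small parts.

We keep the cyclic partition, which goes back to~\cite{MZ,LM}.
Like~\cite{LZ,GPRS2}, we forbid every $k$-graph that does not fit into the construction.
Two changes remove the rest of the machinery.
First, we only trap the density in a short interval, so a single rule can define the edges and a single count bounds all degrees from below.
Second, the arguments in~\cite{LM,TZ,LZ} find an $\ell$-set of low degree by averaging over runs of consecutive parts, moving past the parts that are too small, and estimating the error.
We replace these steps by the choice of one maximum, which gives a large part and a low degree at the same time, with no error term.
This choice is the classical cycle lemma (see~\cite{DM} and~\cite[Problem~3.21]{Lov}).
A similar extremal choice appears, for a different construction, in~\cite[Section~2]{GPRS2}.

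It is shown in~\cite{LM}, by means of Azuma's inequality, that restricting to finite families creates no jumps.
Since the cycle lemma supplies a part of linear size, a second moment calculation is enough for this.

\begin{prp}\label{prp:finite}
Let $k>\ell>1$ and $0\le\alpha<\beta\le1$.
Then $\alpha<\pi_\ell(\mathcal F)<\beta$ for some finite family $\mathcal F$ of $k$-graphs.
\end{prp}

Section~\ref{sec:nojump} contains the whole proof of Theorem~\ref{thm:nojump}.
Proposition~\ref{prp:finite} is proved afterwards, in Section~\ref{sec:finite}.

\section{Proof of Theorem~\ref{thm:nojump}}\label{sec:nojump}

Fix $k>\ell>1$ and put $r=k-\ell$.

\begin{dfn}\label{dfn:cyclic}
Let $k<a<b$ be integers.
Given a partition $V_1,\dots,V_b$ of a set $V$, with empty parts allowed and indices taken modulo $b$, put $W_i=V_{i+1}\cup\dots\cup V_{i+a}$.
A $k$-set $e\subseteq V$ is \emph{admissible} if
\[
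e\setminus T\subseteq W_i\quad\text{for every $i$ and every $\ell$-set $T\subseteq e\cap V_i$.}
\]
A $k$-graph is \emph{$(a,b)$-cyclic} if some such partition of its vertex set makes all of its edges admissible.
Let $\mathcal F(a,b)$ be the family of $k$-graphs that are not $(a,b)$-cyclic.
\end{dfn}

For example, when $k=3$ and $\ell=2$, a triple is admissible if it meets three parts, or if it has two vertices in some $V_i$ and one in $W_i$.

Subgraphs of $(a,b)$-cyclic $k$-graphs are $(a,b)$-cyclic.
Hence a $k$-graph is $\mathcal F(a,b)$-free if and only if it is $(a,b)$-cyclic.

\begin{fact}\label{fact:upper}
Every $(a,b)$-cyclic $H_n$ has a set of at least $n/b$ vertices, all of whose $\ell$-subsets have degree at most $(a/b)^r\binom nr$.
\end{fact}

\begin{proof}
Take a partition that makes all edges admissible.
The function
\[
f(j)=|V_1|+\dots+|V_j|-jn/b\qquad(j=0,1,2,\dots)
\]
has period $b$, so it attains its maximum at some $i\ge1$.
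The inequalities $f(i)\ge f(i-1)$ and $f(i)\ge f(i+a)$ say that
\[
|V_i|\ge n/b\qquad\text{and}\qquad|W_i|\le an/b.
\]
Each $\ell$-subset of $V_i$ therefore has degree at most $\binom{|W_i|}{r}\le(a/b)^r\binom nr$.
\end{proof}

\begin{fact}\label{fact:lower}
If $b$ divides $n$, then some $(a,b)$-cyclic $H_n$ has $\delta_\ell(H_n)\ge\bigl(\frac{a-k}{b}\bigr)^r\binom nr$.
\end{fact}

\begin{proof}
Take parts of size $n/b$, and let every admissible $k$-set be an edge.
Given an $\ell$-set $T$, fix a part $V_i$ that meets $T$.
At least $a-\ell$ of the parts $V_{i+1},\dots,V_{i+a}$ miss $T$.
Choose $r$ of them, and form a set $R\subseteq W_i$ by taking one vertex from each.
Since $\ell>1$, no $\ell$-subset of $T\cup R$ other than $T$ lies in a single part, and if $T$ does, then that part is $V_i$.
So $T\cup R$ is admissible, and
\[
\deg^{H_n}(T)\ge\binom{a-\ell}{r}\Bigl(\frac nb\Bigr)^r\ge\Bigl(\frac{a-k}{b}\Bigr)^r\binom nr.\qedhere
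\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nojump}]
It suffices to find a density in $(\alpha,\beta)$ whenever $0\le\alpha<\beta\le1$.
For large $b$, the interval $(b\alpha^{1/r},b\beta^{1/r})$ has length greater than $k+1$, so it contains both $a-k$ and $a$ for some integer $a$.
Then $k<a<b$, and Facts~\ref{fact:upper} and~\ref{fact:lower} give
\begin{equation}\label{eqn:bounds}
\alpha<\Bigl(\frac{a-k}{b}\Bigr)^r\le\pi_\ell(\mathcal F(a,b))\le\Bigl(\frac ab\Bigr)^r<\beta,
\end{equation}
as required.
\end{proof}

\section{Finite families}\label{sec:finite}

We now show that the members of $\mathcal F(a,b)$ of one large order already suffice.

\begin{proof}[Proof of Proposition~\ref{prp:finite}]
Take $a$ and $b$ as in~\eqref{eqn:bounds}, and put $\gamma=(a/b)^r$ and $\varepsilon=(\beta-\gamma)/2$.
Let $m$ be large in terms of $k$, $b$ and $\varepsilon$, and let $\mathcal F$ consist of the members of $\mathcal F(a,b)$ with vertex set $\{1,\dots,m\}$.
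This family is finite, and $\pi_\ell(\mathcal F)\ge\pi_\ell(\mathcal F(a,b))>\alpha$.
We show that $\pi_\ell(\mathcal F)\le\gamma+\varepsilon$, which is less than $\beta$.

Suppose otherwise.
Then there is an $\mathcal F$-free $k$-graph $H$ on $n\ge m$ vertices with $\delta_\ell(H)\ge(\gamma+\varepsilon)\binom nr$.
Choose an $m$-set $S\subseteq V(H)$ and then an $\ell$-set $T\subseteq S$, both uniformly at random, and put
\[
X=\deg^{H[S]}(T)\Big/\binom{m-\ell}{r}.
\]
As $H$ is $\mathcal F$-free, $H[S]$ is always $(a,b)$-cyclic.
Since $m$ is large, we have $\gamma\binom mr\le(\gamma+\varepsilon/2)\binom{m-\ell}{r}$, so Fact~\ref{fact:upper} gives
\begin{equation}\label{eqn:low}
\mathbb P(X\le\gamma+\varepsilon/2)\ge\binom{\lceil m/b\rceil}{\ell}\Big/\binom m\ell\ge\frac1{2b^\ell}.
\end{equation}

Now condition on $T$, so that $S\setminus T$ is a uniformly random $(m-\ell)$-subset of $V(H)\setminus T$.
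The mean of $X$ is then $d=\deg^H(T)/\binom{n-\ell}{r}\ge\gamma+\varepsilon$.
The mean of $X^2$ is the probability that two $r$-subsets of $S\setminus T$, chosen uniformly and independently, both extend $T$ to an edge.
These two sets intersect with probability at most $r^2/(m-\ell)$.
Given that they do not, they form a uniformly random pair of disjoint $r$-subsets of $V(H)\setminus T$.
Hence
\[
\mathbb E(X^2\mid T)\le\frac{r^2}{m-\ell}+d\cdot\frac{\deg^H(T)}{\binom{n-k}{r}}=d^2+O(1/m),
\]
where the implied constant depends only on $k$.
By Chebyshev's inequality, $\mathbb P(X\le\gamma+\varepsilon/2\mid T)=O(\varepsilon^{-2}m^{-1})$ for every $T$.
For large $m$ this contradicts~\eqref{eqn:low}.
\end{proof}

\end{document}
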